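\documentclass[leqno,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\vep}{\varepsilon}
\newcommand{\mob}{\boldsymbol{\mu}}
\newcommand{\lio}{\boldsymbol{\lambda}}

\title{An elementary passage from Sarnak's conjecture to the Chowla conjecture along a subsequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of Gomilko, Kwietniak and Lema\'nczyk that, under Sarnak's conjecture, the Chowla conjecture holds along a subsequence. The only number theory involved is the definition of the M\"obius function and the divergence of $\sum_p1/p$.
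\end{abstract}

\section{Introduction}

Background on the two conjectures can be found in the survey \cite{FKL}. Sarnak's conjecture \cite{Sa} says that the M\"obius function $\mob$ satisfies $\frac1N\sum_{n\le N}\mob(n)f(T^nx)\to0$ whenever $(X,T)$ has zero topological entropy, $f\in C(X)$ and $x\in X$. It is a consequence of the Chowla conjecture \cite{AKLR}, \cite{Sa}. Gomilko, Kwietniak and Lema\'nczyk obtained a partial converse.

\begin{Th}[\cite{GKL}]\label{t:main}
Assume Sarnak's conjecture. Then there are integers $N_1<N_2<\ldots$ such that
\begin{equation}\label{e:chowla}
\lim_{\ell\to\infty}\frac1{N_\ell}\sum_{n\le N_\ell}\mob^{e_0}(n)\mob^{e_1}(n+a_1)\cdots\mob^{e_k}(n+a_k)=0
\end{equation}
for all $k\ge0$, all $1\le a_1<\ldots<a_k$ and all $e_0,\ldots,e_k\in\{1,2\}$, at least one of which equals $1$.
\end{Th}

The earlier proofs known to us start from Tao's theorem \cite{Ta2} that the logarithmic Sarnak conjecture implies the logarithmic Chowla conjecture. They then return to Ces\`aro averages, either by Milman's theorem \cite{GKL} or by Tao's second moment argument \cite{Ta3}, \cite{GLR}. Nearly all the difficulty lies in \cite{Ta2}, which uses the entropy decrement argument, the work of Green and Tao on linear equations in primes, the inverse theorem for the Gowers norms and an entropy bound for nilsequences.

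The proof below uses neither Tao's theorem nor any of these tools. Its idea is that a large autocorrelation lets a prime $p\mid n$ predict $\mob(n)$ from a few values $\mob(n+pa)$. Different primes read different values, so enough predictions survive when $\mob$ is revealed only on a sparse random set. Thus $\mob$ correlates with sequences of arbitrarily small entropy (Section~\ref{s:mob}), and a general argument turns these into one sequence of entropy zero (Section~\ref{s:entropy}). The logarithmic implication comes out as a by-product (Section~\ref{s:log}).

Several ideas are borrowed. Dilating a correlation by primes is the first step of Tao's method \cite{Ta1}, \cite{Ta2}, and generalized limits at the scales $N/p$ were used by Tao and Ter\"av\"ainen \cite{TT}. The sampling is modelled on the lower bound of Katz and Trevisan \cite{KT} for locally decodable codes. Proposition~\ref{p:small} is an elementary counterpart of Veech's conjecture, which was proved in \cite{KKLR} by means of topological models and a lifting lemma. Nested families of blocks, and concatenation along rapidly growing scales, are familiar devices; see for example \cite{HLSY} and \cite[Section~5]{Ta2}.

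An unconditional proof of the two-point Chowla conjecture has recently appeared \cite{OA}, and \cite{Ti} cites a preprint of Vojdanovski on correlations of all orders, which we have not seen. We do not use these works.

\section{Sequences of small entropy and of zero entropy}\label{s:entropy}

\subsection{Means and blocks}

Fix a free ultrafilter $\omega$ on $\N$. For bounded $f,g\colon\N\to\R$ put
\[
M_N(f)=\frac1N\sum_{n\le N}f(n),\quad M(f)=\lim_{N\to\omega}M_N(f),\quad \langle f,g\rangle=M(fg),\quad \|f\|^2=M(f^2).
\]
The seminorm $\|\cdot\|$ obeys the parallelogram law. Functions on $\N$ are understood to vanish at $n\le0$.

From now on a \emph{sequence} is a function $g\colon\N\to\R$ taking finitely many values. If $b_g(L)$ is the number of words of length $L$ occurring in $g$, then
\[
h(g)=\lim_{L\to\infty}\frac1L\log b_g(L)
\]
is the topological entropy of the subshift generated by $g$. So Sarnak's conjecture implies that $M_N(\mob g)\to0$ whenever $h(g)=0$. By the \emph{$H$-blocks} of $g$ we mean the aligned words $(g(mH+1),\ldots,g(mH+H))$, $m\ge0$. Counting words gives three facts.

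\begin{itemize}
\item[(a)] $h(\frac{f+g}2)\le h(f)+h(g)$, since $b_{(f+g)/2}(L)\le b_f(L)b_g(L)$.
\item[(b)] If, for fixed $q$ and $R$, the value $f(n)$ is a function of $n\bmod q$ and of $g(n-R),\ldots,g(n+R)$, then $h(f)\le h(g)$, since $b_f(L)\le q\,b_g(L+2R)+R$.
\item[(c)] If the $H$-blocks of $g$ beyond some position all lie in a finite set $W$, then $h(g)\le\frac1H\log|W|$, since $b_g(L)\le H|W|^{L/H+2}+O(1)$.
\end{itemize}

\subsection{Approximation by sequences of small entropy}

\begin{Prop}\label{p:small}
Let $u$ be a sequence such that $M_N(uy)\to0$ for every sequence $y$ with $h(y)=0$. Then
\[
\lim_{\delta\downarrow0}\ \inf\{\|u-g\|:\ h(g)<\delta\}=\|u\|.
\]
\end{Prop}

\begin{proof}
The limit exists by monotonicity. Call it $\rho$. Taking $g=0$ gives $\rho\le\|u\|$, so suppose that $\rho<\rho'<\|u\|$. Choose sequences $g_j$ with $h(g_j)<1/j$ and $\|u-g_j\|\to\rho$. We have
\[
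\|g_i-g_j\|^2=2\|u-g_i\|^2+2\|u-g_j\|^2-4\Big\|u-\frac{g_i+g_j}2\Big\|^2,
\]
and by (a) the lower limit of the last norm, as $i,j\to\infty$, is at least $\rho$. Hence $(g_j)$ is Cauchy. After passing to a subsequence,
\begin{equation}\label{e:cauchy}
\|u-g_j\|+\sum_{i\ge1}\|g_i-g_{i+1}\|\le\rho'\qquad\text{for all }j.
\end{equation}

We now rewrite each of these sequences using only blocks of its predecessor. Let $y_1=g_1$ and $H_0=1$. Given $y_j$ with $h(y_j)<1/j$, take a multiple $H_j$ of $H_{j-1}$ so large that the set $W_j$ of $H_j$-blocks of $y_j$ satisfies $\frac1{H_j}\log|W_j|<1/j$. Obtain $y_{j+1}$ from $g_{j+1}$ by replacing each $H_j$-block with the nearest word of $W_j$ in the Euclidean distance, breaking ties lexicographically. By (b), $h(y_{j+1})\le h(g_{j+1})<1/(j+1)$, so the construction continues. Induction on $j$ shows that
\begin{equation}\label{e:nested}
\text{all $H_i$-blocks of $y_j$ lie in $W_i$ whenever $j\ge i$.}
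\end{equation}
In particular, every $y_j$ takes its values in the range of $g_1$.

At each replacement, the block of $y_j$ in the same position was one of the candidates. Therefore
\begin{equation}\label{e:nearest}
\|y_{j+1}-g_{j+1}\|\le\|y_j-g_{j+1}\|\le\|y_j-g_j\|+\|g_j-g_{j+1}\|.
\end{equation}
Thus $\|y_j-g_j\|\le\sum_{i<j}\|g_i-g_{i+1}\|$, and \eqref{e:cauchy} gives $\|u-y_j\|\le\rho'$. Expanding the square, we get $\langle u,y_j\rangle\ge2c$ for all $j$, where $c=(\|u\|^2-\rho'^2)/4>0$.

It remains to concatenate. Rounding $N$ to a multiple of $H_j$ changes $M_N(uy_j)$ by $o(1)$, so $M_N(uy_j)>c$ for infinitely many multiples $N$ of $H_j$. Starting from $K_0=0$, choose such a multiple $K_j>jK_{j-1}$ for each $j$, and put
\[
y(n)=y_j(n)\qquad\text{for }K_{j-1}<n\le K_j.
\]
Then $y$ takes finitely many values and $M_{K_j}(uy)\ge c-O(1/j)$. On the other hand, $H_i$ divides $K_i,K_{i+1},\ldots$, so by \eqref{e:nested} all $H_i$-blocks of $y$ beyond $K_i$ lie in $W_i$. By (c), $h(y)<1/i$ for every $i$. Hence $h(y)=0$, contrary to the assumption on $u$.
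\end{proof}

\section{Autocorrelations of the M\"obius function under Sarnak's conjecture}\label{s:mob}

Let $\cF$ be the countable family of all products
\begin{equation}\label{e:F}
F(m)=\mob(m)\prod_{a\in A}\mob^{e_a}(m+a),
\end{equation}
where $A\subset\Z\setminus\{0\}$ is finite (possibly empty) and $e_a\in\{1,2\}$. Every product in \eqref{e:chowla} has a factor with exponent $1$, so it is a translate of a member of $\cF$. Translation changes $M_N$ by $O(1/N)$, so it suffices to find $(N_\ell)$ with $M_{N_\ell}(F)\to0$ for all $F\in\cF$. For a prime $p$ let
\[
\gamma_F(p)=\lim_{N\to\omega}M_{\lfloor N/p\rfloor}(F).
\]

\begin{Prop}\label{p:primes}
Assume Sarnak's conjecture. Then for all $F\in\cF$ and $\vep>0$,
\[
\sum_{p:\ |\gamma_F(p)|\ge2\vep}\frac1p<\infty.
\]
\end{Prop}

\begin{proof}
Write $F$ as in \eqref{e:F}, let $k=|A|$, and put
\[
f_p(n)=\one_{p\mid n}\prod_{a\in A}\mob^{e_a}(n+pa).
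\]
If $p$ divides none of the numbers $m+a$, $a\in A\cup\{0\}$, then $\mob(pm)f_p(pm)=\pm F(m)$, with a sign depending only on $F$. The other $m$ lie in at most $k+1$ residue classes modulo $p$. Substituting $n=pm$, we therefore obtain
\begin{equation}\label{e:dilate}
p\,\langle\mob,f_p\rangle=\pm\gamma_F(p)+O\Big(\frac{k+1}p\Big).
\end{equation}

Suppose that the series diverges, and let $r\ge2$ be any integer. By \eqref{e:dilate}, we can choose a finite set $P$ of primes, all larger than every $|a|$ with $a\in A$, and signs $s_p=\pm1$, such that
\begin{equation}\label{e:P}
s_p\langle\mob,f_p\rangle\ge\frac\vep p\quad\text{for }p\in P,\qquad\text{and}\qquad\sigma:=\sum_{p\in P}\frac1p\ge2r^k.
\end{equation}
The integers $pa$ with $p\in P$, $a\in A$ are distinct, because $pa=p'a'$ with $p\ne p'$ would force $p\mid a'$. Fix a prime $Q>r$ modulo which they remain distinct.

Choose a map $\xi\colon\Z/Q\Z\to\Z/r\Z$ uniformly at random, and let
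\[
S=\{n\in\Z:\ n\bmod r=\xi(n\bmod Q)\}.
\]
Define
\[
Z_p(n)=r^k\prod_{a\in A}\one_S(n+pa),\qquad g=\frac\vep\sigma\sum_{p\in P}s_pf_pZ_p.
\]
By the Chinese remainder theorem, $S$ consists of exactly $Q$ residue classes modulo $Qr$, so $\mob\one_S$ has at most $3^Q$ different $Qr$-blocks. The value $g(n)$ is a function of $n\bmod\prod_{p\in P}p$ and of the values $(\mob\one_S)(n+pa)$. By (b) and (c), for every $\xi$,
\begin{equation}\label{e:hg}
h(g)\le h(\mob\one_S)\le\frac{\log3}r.
\end{equation}

For fixed $n$, the events $n+pa\in S$ with $p\in P$, $a\in A$ involve $\xi$ at distinct points. So they are independent, each of probability $1/r$, and
\[
\E Z_p(n)=1,\qquad\E Z_p(n)^2=r^k,\qquad\E Z_p(n)Z_{p'}(n)=1\quad(p\ne p').
\]
The expectation $\E$ is a finite average, so it commutes with $M$. From \eqref{e:P} and $|f_p(n)|\le\one_{p\mid n}$ we get
\[
\E\langle\mob,g\rangle\ge\vep^2,\qquad
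\E\|g\|^2\le\frac{\vep^2}{\sigma^2}\Big(\sum_{p\in P}\frac{r^k}p+\sum_{p,p'\in P}\frac1{pp'}\Big)=\vep^2\Big(\frac{r^k}\sigma+1\Big)\le\frac32\vep^2.
\]
Hence for some $\xi$ we have
\[
\|\mob-g\|^2\le\|\mob\|^2-\vep^2/2.
\]
Since $r$ in \eqref{e:hg} is arbitrary, this contradicts Proposition~\ref{p:small} for $u=\mob$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Enumerate $\cF=\{F_1,F_2,\ldots\}$, put $N_0=0$, and suppose that $N_{\ell-1}$ has been chosen. Since $\sum_p1/p=\infty$, Proposition~\ref{p:primes} provides a prime $p$ with $|\gamma_{F_t}(p)|<1/\ell$ for all $t\le\ell$. The set of $N$ satisfying
\[
|M_{\lfloor N/p\rfloor}(F_t)|<1/\ell\qquad\text{for all }t\le\ell
\]
belongs to $\omega$, so it is infinite. Take $N$ in this set with $N_\ell:=\lfloor N/p\rfloor>N_{\ell-1}$. Then $M_{N_\ell}(F_t)\to0$ as $\ell\to\infty$, for every $t$.
\end{proof}

\begin{Remark}
The same proof applies when both conjectures are stated for the Liouville function $\lio$. In that case \eqref{e:dilate} has no error term.
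\end{Remark}

\section{Logarithmic averages}\label{s:log}

This section is not needed for Theorem~\ref{t:main}. It shows that the known logarithmic refinements can be reached in the same way. The logarithmic versions of the two conjectures are obtained by replacing $M_N(f)$ with $M^{\log}_N(f)=\frac1{\log N}\sum_{n\le N}f(n)/n$.

\begin{Cor}[Tao \cite{Ta2}]\label{c:log}
The logarithmic Sarnak conjecture implies the logarithmic Chowla conjecture.
\end{Cor}

\begin{proof}
Use $M_N^{\log}$ in place of $M_N$ throughout. In Proposition~\ref{p:small}, inequality \eqref{e:nearest} persists, because the weight $1/n$ varies by only $O(H_j/n^2)$ over an $H_j$-block. In the concatenation we require in addition that $K_j>K_{j-1}^{\,j}$. The proof of Proposition~\ref{p:primes} is unchanged, but now $\gamma_F(p)=M(F)$ for every $p$. As $\sum_p1/p=\infty$, it follows that $M(F)=0$. This holds for every $\omega$, so $M_N^{\log}(F)\to0$.
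\end{proof}

\begin{Remark}
The logarithmic Chowla conjecture already gives \eqref{e:chowla} along a subsequence \cite{GKL}, and even along a set of logarithmic density one \cite{Ta3}. For completeness, here is Tao's argument. Let $F\in\cF$ and $d\ge1$. The leftmost factor of exponent $1$ in $F(n)$ has odd exponent in $F(n)F(n+d)$. So this product is a translate of a member of $\cF$, and has logarithmic mean zero. Consequently $G_H(n)=\big(\frac1H\sum_{d\le H}F(n+d)\big)^2$ has upper logarithmic mean at most $1/H$, and by partial summation so does $N\mapsto M_N(G_H)$. The Cauchy--Schwarz inequality gives $M_N(F)^2\le M_N(G_H)+O(H/N)$. Letting $H\to\infty$, we see that $N\mapsto M_N(F)^2$ has logarithmic mean zero. The same is then true of the nonnegative function $N\mapsto\sum_t2^{-t}M_N(F_t)^2$, which therefore tends to zero along a set of logarithmic density one.
\end{Remark}

\end{document}
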